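# Linear response for random and sequential perturbations that destroy a neutral fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the response of SRB states to perturbations that remove a neutral fixed point. The unperturbed system is a smooth almost Anosov diffeomorphism of the two-torus whose laminar phases have tail exponent $\beta>1$. A generic one-parameter family through such a map consists of Anosov diffeomorphisms on both sides of it. We prove that along such a family the SRB measure is of class $C^\zeta$ for every $\zeta<\frac23(\beta-1)$, and that Ruelle's formula holds when $\beta>5/2$. If the perturbation keeps the fixed point in place and makes it hyperbolic, the exponent becomes $\beta-1$ and the threshold becomes $\beta>2$. Examples show that both thresholds are optimal. The positive results also hold for sequential and random perturbations, uniformly in time and with no mixing assumption on the driving system.

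## 1. Introduction

Systems with a neutral fixed point are the simplest ones on the boundary of uniform hyperbolicity. Their orbits alternate between chaotic bursts and long laminar phases, and their correlations decay only polynomially. On the interval, the standard models are the Liverani–Saussol–Vaienti (LSV) maps [LSV], with local form $x+cx^{1+\alpha}$. On surfaces, they are the almost Anosov diffeomorphisms of Hu [Hu], which are related to Katok's slow-down construction [Ka]. Their statistics are governed by the tail exponent $\beta$ of the laminar phases, which plays the role of $1/\alpha$. This exponent was identified by Bruin and Terhesiu [BrT], and the SRB measure is finite exactly when $\beta>1$.

A family of systems has linear response if its SRB averages are differentiable in the parameter. Ruelle [Ru] proved this for hyperbolic attractors. He also proposed a time-dependent theory, in which the SRB state is the limit of Lebesgue measure pushed forward from the remote past. See [DS, GL] for random and nonautonomous developments, and [Do, Zh] for positive and negative results under partial hyperbolicity.

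For LSV maps, linear response was proved in [BaT, BS, Ko] and extended in [Le]. Dragičević, González-Tokman and Sedro [DGS] treated random and sequential compositions with $\alpha<1/2$, and Dragičević and Leppänen [DL] recently reached all $\alpha<1$. Skew products with contracting fibres are studied in [AB], and the transition to infinite measure in [Ar].

In these works on intermittency, the neutral point survives the perturbation. This is a condition of positive codimension. A typical perturbation removes the neutral point, and the rate of mixing jumps from polynomial to exponential. Convergence of invariant measures is known in some situations of this kind, for instance for circle maps with additive noise [SvS]. We know of no linear response theorem for them.

Our objective is to answer this question for a class of smooth almost Anosov maps $f$. Let $X_k$ denote the derivative of the perturbation applied at time $k$, and let $0$ be the neutral point. Theorem 9 gives the following.

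| Perturbation | Regularity of the SRB state | Ruelle's formula |
|---|---|---|
| (D) $X_k(0)$ pushes in a common direction | $C^\zeta$ for $\zeta<\frac23(\beta-1)$ | $\beta>5/2$ |
| (H) $0$ stays fixed and becomes hyperbolic | $C^\zeta$ for $\zeta<\beta-1$, one-sided | $\beta>2$ |
| (N) $0$ stays neutral | $C^\infty$ | $\beta>1$ |

For autonomous families, (D) is the generic condition $X(0)\ne0$. Theorem 14 shows that the exponents in (D) and (H) cannot be improved when they are smaller than one, so the thresholds $5/2$ and $2$ are optimal. The condition $\beta>2$ is the analogue of the condition $\alpha<1/2$ of [DGS]. It can be dropped while the fixed point stays neutral, but it is the true threshold once that point becomes hyperbolic. We do not decide the borderline cases, and (D) does not cover noise with zero mean.

The proof rests on two estimates, both uniform up to the boundary of the hyperbolic region. First, the SRB state is smooth under perturbations that are small relative to the distance from $0$. Second, changing the dynamics within distance $R$ of $0$ moves the SRB state by at most about $R^{2(\beta-1)}$. We split a perturbation into dyadic pieces and interpolate between these estimates. We use the quadratic forms of Lewowicz [Lw], the semiconjugacy of Franks [Fr], standard pairs as in [Do], and a time-dependent version of the operator renewal theory of Sarig and Gouëzel [Sa, Go].

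Section 2 constructs the SRB states, and Section 3 proves the second estimate. Section 4 contains the response theorem and its random version. Optimality is proved in Section 5.

**Convention.** The letters $c,C$ stand for positive constants that may vary from line to line. Unless indicated, they do not depend on time, on the sequence of maps or on its scale $R$. We write $u\asymp v$ if $cv\le u\le Cv$.

## 2. Existence of SRB states

### 2.1 Preliminaries

Let $M$ be a flat two-torus with linear coordinates $z=(x,y)$ and normalized Lebesgue measure $m$. Let $r(z)$ be the distance from $z$ to $0$. We fix a $C^\infty$ diffeomorphism $f$, homotopic to a hyperbolic automorphism $A$, with the following properties.

**(A1)** Near $0$ we have $f(z)=z+V(z)+O(r^4)$, where
$$V=\big(x(a_0x^2+a_1xy+a_2y^2),\ -y(b_0x^2+b_1xy+b_2y^2)\big)$$
and both quadratic forms in parentheses are positive definite.

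**(A2)** There is a quadratic form $Q$ on $\mathbb R^2$ with $Q(Df(z)v)-Q(v)\ge c\,r(z)^2|v|^2$ for all $z,v$.

**(A3)** $\beta:=(a_2+b_2)/(2b_2)>1$.

Testing (A2) along the axes gives $Q(1,0)>0>Q(0,1)$. Examples with any prescribed $\beta>1$ are given in Section 5.

For a sequence $g=(g_k)_{k\in\mathbb Z}$ of smooth diffeomorphisms, put $g_j^n=g_{j+n-1}\circ\dots\circ g_j$. Its *SRB state* is the family of weak limits
$$\mu_k=\lim_{n\to\infty}(g^n_{k-n})_*m,\tag{1}$$
when these exist.

Given a *scale* $R\in[0,1]$, put
$$\bar r=r+R,\qquad \rho=\bar r^{\,2},\qquad |v|_*=|v|/\bar r .$$
Along an orbit $z_{i+1}=g_i(z_i)$ we write $\rho_i=\rho(z_i)$ and call $S_{j,k}=\sum_{j\le i<k}\rho_i$ the *clock*. When $R=0$ we disregard the fixed orbit $0$. Let $L\ge\sup\rho$ be a large constant. We write $g\in\mathcal G(R;L,\delta)$ if:

**(G1)** $|D^i(g_k-f)|\le\delta\,\bar r^{\,3-i}+LR\,\bar r^{\,2-i}$ for $i=0,1,2$ and all $k$;

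**(G2)** $Q(Dg_j^{k-j}v)-Q(v)\ge L^{-1}|v|^2$ along every orbit segment with $S_{j,k}\ge L$.

If $R>0$, condition (G2) makes $g$ uniformly hyperbolic.

Fix $L$ and exponents $1<\beta_1<\beta_2<\beta$, and let $\mathcal G=\bigcup_{R\le\delta}\mathcal G(R;L,\delta)$. The number $\delta>0$ will be decreased finitely many times. From (A1) and (G1), for the maps and for their inverses,
$$|Dg_k-I|\le C\rho,\qquad |D^2g_k|\le C\bar r,\qquad |\rho_{i+1}^{-1}-\rho_i^{-1}|\le C.\tag{2}$$
Thus $\bar r$ and the lengths of tangent vectors change by bounded factors over bounded clock time. Moreover,
$$S_{j,k}\ge c\log\big(1+(k-j)\max(\rho_j,\rho_k)\big),\qquad \sum_{i<k}\rho_ie^{-cS_{i,k}}+\sum_{i\ge k}\rho_ie^{-cS_{k,i}}\le C.\tag{3}$$
From (A2) and (G1),
$$Q(Dg_kv)-Q(v)\ge c\rho|v|^2\qquad\text{wherever } r\ge CR.\tag{4}$$
In particular, for $R=0$ and $L$ large, (G2) follows from (G1).

**Remark 1.** Let $g\in\mathcal G(R;L,\delta)$ and $|D^i(\tilde g_k-g_k)|\le t\,\bar r^{\,3-i}$ for $i\le2$. By (2) and Gronwall's inequality, over bounded clock time the two orbits of a point stay $O(t\bar r)$-close, and the derivatives along them stay $O(t)$-close. For small $t$, therefore, $\tilde g$ satisfies (G2) with constant $2L$ on segments with $2L\le S\le6L$. Longer segments are concatenations of these. Hence $\tilde g\in\mathcal G(R;2L,\delta+t)$.

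We will often use the Landau–Kolmogorov inequality on a fixed cube:
$$\|F\|_{C^q}\le C_{q,N}\|F\|_{C^0}^{1-q/N}\|F\|_{C^N}^{q/N},\qquad q\le N.\tag{5}$$

### 2.2 Cones

A vector is *unstable* if it has $Q\ge0$ or is a forward iterate of such a vector. It is *stable* if all its forward iterates have $Q\le0$. The next lemma is proved in Subsection 4.1.

**Lemma 2.** *There is $r_0>0$ such that the following hold for $g\in\mathcal G$. Write $G=Dg_j^{k-j}(z_j)$ and $S=S_{j,k}$.*

1. *If $v$ is unstable and $w$ is stable, then $|Gv|\asymp\|G\||v|$ and*
$$|Gv|\ge ce^{cS}|v|,\qquad |Gw|\le Ce^{-cS}|w|.$$
*Both inequalities also hold for $|\cdot|_*$. The action of $G$ on directions has derivative at most $Ce^{-cS}$ at $v$.*
2. *If $r(z_i)\le r_0$ for $j<i<k$ and $r(z_j),r(z_k)\ge r_1>0$, then $\|G\|\ge c_{r_1}(k-j)^{1+\beta_2}$.*

Let a point $z_j$ and a unit vector $v_j$ with $Q(v_j)\ge0$ depend on a parameter. Denote derivatives in that parameter by dots. Let $v_i$ be the normalized iterates of $v_j$, and put $J_i=|Dg_i(z_i)v_i|$. The chain rule, (2) and Lemma 2 give
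$$|\dot v_k|\le Ce^{-cS_{j,k}}|\dot v_j|+C\sum_{j\le i<k}\rho_ie^{-cS_{i,k}}|\dot z_i|_*,\qquad |(\log J_i)^{\cdot}|\le C\rho_i(|\dot z_i|_*+|\dot v_i|).\tag{6}$$

We use (6) together with (3) in two ways. If $v_j$ is the tangent of the curve $z_j$ and $|\dot v_j|\le K|\dot z_j|_*$, then
$$|\dot v_k|+\sum_{j\le i<k}|(\log J_i)^{\cdot}|\le C_K|\dot z_k|_*.\tag{7}$$
If $\dot z_j$ is stable and $|\dot z_j|_*+|\dot v_j|\le C$, then
$$|\dot z_k|_*+|\dot v_k|+\sum_{i\ge k}|(\log J_i)^{\cdot}|\le Ce^{-cS_{j,k}}.\tag{8}$$

**Lemma 3.** *For $g\in\mathcal G$ there are homeomorphisms $H_k$ with $g_k\circ H_k=H_{k+1}\circ A$ and the following properties.*

1. *For fixed $R$, the maps $H_k^{\pm1}$ are equicontinuous, uniformly in $k$ and $g$. As $\sup_k\|g_k-f\|_{C^0}\to0$, they converge uniformly to the corresponding maps $H^{\pm1}$ for $f$. Also $H(0)=0$.*
2. *In the universal cover, all chords of the $H_k$-image of a stable line of $A$ have $Q<0$. All chords of the image of an unstable line have $Q>0$. Away from the lifts of $0$, the latter image is $C^1$ and its unit tangent satisfies $|\dot v|\le C|\dot z|_*$.*

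*Proof.* Lift the maps to $\mathbb R^2$, and let $\pi^u,\pi^s$ be the spectral projections of $A$. Since $g_k-A$ is bounded, the limit
$$h_k=\lim_{n\to\infty}\big(\pi^uA^{-n}g_k^n+\pi^sA^n(g^n_{k-n})^{-1}\big)$$
converges geometrically. The maps $h_k-\mathrm{id}$ are periodic, bounded, equicontinuous and continuous in $g$, and $h_{k+1}g_k=Ah_k$. Two points have the same value of $\pi^uh_k$ exactly when their forward orbits stay at bounded distance. The same holds for $\pi^sh_k$ and backward orbits.

Suppose that $Q(z-z')\ge0$ and $|z-z'|\ge d$. The images of the segment $[z,z']$ are tangent to the cone $\{Q\ge0\}$, at all times if $R=0$ and after $L/R^2$ steps otherwise. By Lemma 2 and (3), their length exceeds any given bound after a time depending only on that bound, $d$ and $R$. Hence $|\pi^uh_k(z)-\pi^uh_k(z')|\ge c_{d,R}$. If $Q(z-z')\le0$, argue backward.

So $h_k$ is injective with equicontinuous inverse. It is onto because it is a bounded perturbation of the identity. With $H_k=h_k^{-1}$, we obtain part 1 and the statements about chords.

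Finally, push the horizontal line through $z_j$ forward to time $k$. By (7), a subsequence of these curves converges in $C^1$ near $z_k$ as $j\to-\infty$, and the limit satisfies the stated bound. Its points have backward orbits at bounded distance from that of $z_k$. It is therefore a piece of the image of an unstable line. ∎

### 2.3 Markov structure

By [AW], $A$ has a Markov partition into parallelograms whose boundary lies in the stable and unstable lines of $0$. Translate it by each point of a periodic orbit other than $\{0\}$, take the common refinement, and refine further by iterates of $A$. This gives arbitrarily fine Markov partitions whose boundaries avoid $0$. The transition matrix is primitive.

Fix a small disc around $0$. A rectangle $Y$ is *neutral* if it meets this disc, and is a *base* rectangle otherwise. Write $Y_k=H_k(Y)$. We choose the disc, then the partition, then $\delta$, so that:

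- the neutral $Y_k$ lie in $\{r<r_0\}$;
- the base $Y_k$ have diameter much smaller than their distance from $0$;
- opposite sides of each $Y_k$ are at distance at least $c$, and all sides are at distance at least $c$ from $0$.

A *symbol* $a$ is an admissible path of rectangles that begins and ends in the base and is neutral in between. Its number of steps is denoted $\tau(a)$. In the linear model, the points following a symbol of duration $n$ form a strip of width $\asymp\|A^n\|^{-1}$. After one step this strip lies within a comparable distance of the local stable line of $0$. Hence there are at most $C$ symbols of each duration, and only finitely many points of an unstable fibre never return to the base.

A *word* is an admissible concatenation of symbols. Each symbol takes clock time at least $c$. An orbit segment starting in the base either satisfies (4) at every step or, by (2) and (3), has $S\ge L$. So the cone $\{Q\ge0\}$ is preserved from base to base.

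A *crossing pair* $\Gamma$ with constant $K$ in a base rectangle $Y_k$ consists of:

- a $C^1$ curve in $Y_k$, tangent to $\{Q\ge0\}$ and joining the two stable sides;
- a probability measure on this curve.

The unit tangent and the logarithm of the density with respect to arclength must be $K$-Lipschitz. By Lemma 3, the curve meets each stable fibre exactly once.

For a word $\mathbf a$, let $\Gamma[\mathbf a]$ be the subarc that follows $\mathbf a$, and let $p(\mathbf a|\Gamma)$ be its measure. Let $\Gamma\mathbf a$ be the image of this subarc, with the normalized image measure. For a symbol $a$ and $0\le l<\tau(a)$, put
$$\Theta_{a,l}(\Gamma)=\int_{\Gamma[a]}\phi\circ g_k^l\,d\Gamma .$$
For $\phi=1$ this is $p(a|\Gamma)$.

**Lemma 4.** *There is $\vartheta<1$ with the following property. Let $\Gamma,\Gamma'$ be crossing pairs with constant $K$ in the same $Y_j$, and let $\mathbf a$ be a word of $n\ge0$ symbols starting in $Y$. Then $\Gamma\mathbf a$ is a crossing pair with constant $C_K$. For every symbol $a$ that can follow $\mathbf a$,*
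$$c_{a,K}\le p(a|\Gamma\mathbf a)\le C_K\tau(a)^{-1-\beta_2},\qquad |\Theta_{a,l}(\Gamma\mathbf a)-\Theta_{a,l}(\Gamma'\mathbf a)|\le C_K\|\phi\|_{C^1}\vartheta^n.\tag{9}$$

*Proof.* The first assertion follows from the Markov property and (7). The bounds on $p$ then follow from Lemma 2.

Call two points of $\Gamma$ and $\Gamma'$ *corresponding* if they lie on the same stable fibre. Up to an additive constant, the log-density of $\Gamma\mathbf a$ is the initial log-density minus $\sum_i\log J_i$. Split this sum at the end of the symbol numbered $\lfloor n/2\rfloor$.

At that time the image of $\Gamma[\mathbf a]$ has length $O(\vartheta^n)$, by Lemma 2. By (7), the initial log-density and the first part of the sum therefore vary by $O(\vartheta^n)$ on $\Gamma[\mathbf a]$. The same is true on $\Gamma'[\mathbf a]$.

Now join corresponding points along their stable fibre, and interpolate their tangents inside the cone. By (8), the second parts of the two sums differ by $O(\vartheta^n)$. So do the final points and tangents.

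The final curves are graphs of length at least $c$ with Lipschitz densities. It follows that corresponding subarcs of $\Gamma\mathbf a$ and $\Gamma'\mathbf a$ have measures differing by $O(\vartheta^n)$. This proves (9) for $\phi=1$.

In general, $\Theta_{a,l}(\Gamma\mathbf a)=p(a|\Gamma\mathbf a)\int\varphi\,d(\Gamma\mathbf aa)$, where $\varphi$ is $\phi$ evaluated $\tau(a)-l$ steps earlier. By Lemma 2, $\varphi$ is $C\|\phi\|_{C^1}$-Lipschitz on each of the two final curves. Its values at corresponding points differ by $O(\|\phi\|_{C^1}\vartheta^n)$. Apply the comparison of subarcs to the word $\mathbf aa$ and integrate by parts. ∎

Put $w(a)=\tau(a)^{-1-\beta_1}$, so that $\sum_a\tau(a)w(a)<\infty$. Choose $\kappa>0$ with $(1-2\kappa)(1+\beta_2)\ge1+\beta_1$, and let $\theta=\vartheta^\kappa$. Then
$$\min\big(\tau(a)^{-1-\beta_2},\vartheta^n\big)^{1-\kappa}\le w(a)\theta^n.\tag{10}$$

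Let $\Sigma$ be the set of left-infinite words. Each $\eta\in\Sigma$ determines an unstable fibre of its terminal rectangle.

**Lemma 5.** *The $H_k$-image of this fibre carries a crossing pair $\Gamma_k(\eta)$ with constant $C$, and $\Gamma_k(\eta)a=\Gamma_{k+\tau(a)}(\eta a)$. As $\sup_k\|g_k-f\|_{C^1}\to0$ within $\mathcal G$, the curves converge in $C^1$ and the densities converge uniformly to those for $f$. The convergence is uniform in $k$ and $\eta$.*

*Proof.* Define the density by requiring that the ratio of its values at $z$ and $z'$ be $\prod_{i<k}J_i(z')/J_i(z)$. By Lemma 3 and (7), the product converges and its logarithm is Lipschitz. Equivariance is immediate.

By (3) and Lemma 2, the factors with $i<k-T$ contribute $1+o(1)$ as $T\to\infty$, uniformly. Likewise, the tangent directions at times in $[k-T,k]$ are determined up to $o(1)$ by the orbit on $[k-T',k]$ as $T'\to\infty$. These finitely many data converge by Lemma 3. ∎

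Let $\mathcal H$ be the space of functions on $\Sigma$ with finite norm $\|\psi\|=\|\psi\|_\infty+|\psi|_\theta$. Here $|\psi|_\theta$ is the supremum of $\theta^{-n}|\psi(\eta)-\psi(\eta')|$ over $n\ge0$ and over pairs with the same terminal rectangle and the same last $n$ symbols.

Write $p_k(a|\eta)$ and $\Theta_{k,a,l}(\eta)$ for the quantities attached to $\Gamma_k(\eta)$. They are zero if $a$ cannot follow $\eta$. By (9) and (10),
$$\|p_k(a|\cdot)\|\le Cw(a),\qquad \|\Theta_{k,a,l}\|\le Cw(a)\|\phi\|_{C^1}.\tag{11}$$

### 2.4 The renewal equation

Fix $\eta_*\in\Sigma$ and let $\Pi\psi$ be the constant function $\psi(\eta_*)$. For $n\ge0$ define
$$P_{j,j+n}\psi(\eta)=\sum_{\tau(a)=n}p_j(a|\eta)\psi(\eta a),\qquad \bar p_{j,n}=\sum_{\tau(a)>n}p_j(a|\cdot),\qquad \Phi_{j,j+n}=\sum_{\tau(a)>n}\Theta_{j,a,n}.$$
Also define
$$B_{j,j}=I,\qquad B_{j,j+n}=-P_{j,j+n}(I-\Pi)+\bar p_{j,n}\Pi\quad(n\ge1).$$

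Triangular matrices $K=(K_{j,k})_{j\le k}$ of operators on $\mathcal H$ with $\sum_n\sup_j\|K_{j,j+n}\|<\infty$ form a Banach algebra $\mathfrak A$. Our matrices also depend on $g\in\mathcal G$, and we include the supremum over $g$ in the supremum over $j$. By (11), $P$ and $B$ belong to $\mathfrak A$, and $\sum_n\sup_j\|\Phi_{j,j+n}\|\le C\|\phi\|_{C^1}$.

**Lemma 6.** *If $\delta$ is small, then $B$ is invertible in $\mathfrak A$.*

*Proof.* By Lemma 5 and (9), each $p_j(a|\cdot)$ converges in $\mathcal H$ to its value for $f$ as $\delta\to0$. By (11), $B$ converges in $\mathfrak A$ to the matrix for $f$. It therefore suffices to treat $g_k\equiv f$.

For $|\omega|\le1$ put $P(\omega)=\sum_n\omega^nP_{0,n}$, and define $B(\omega)$ in the same way. We use the operator Wiener lemma [BP]: if an absolutely summable power series with values in a Banach algebra is invertible at every point of the closed unit disc, then its inverse is an absolutely summable power series. So we must show that every $B(\omega)$ is invertible.

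We have $\|P(\omega)\psi\|_\infty\le|\omega|\,\|\psi\|_\infty$ and $|P(\omega)\psi|_\theta\le\theta|\psi|_\theta+C\|\psi\|_\infty$. Let $E_n$ replace $\psi$, on each set of pasts with given last $n$ symbols, by its value at one chosen point of that set. Then $\|P(\omega)^n(I-E_n)\|\le C\theta^n$. By (11), $P(\omega)^nE_n$ is a norm-convergent sum of rank-one operators. Hence $I-P(\omega)$ is Fredholm of index zero.

Suppose that $P(\omega)\psi=\psi$ and $\|\psi\|_\infty=1$. Then $|\omega|=1$. Choose pasts $\eta_i$ with a common terminal rectangle and with $\psi(\eta_i)\to\xi$, where $|\xi|=1$. By the lower bound in (9), $\omega^{\tau(\mathbf a)}\psi(\eta_i\mathbf a)\to\xi$ for every word $\mathbf a$ starting in that rectangle.

Given $\eta$ and $n$, primitivity provides two such words, of durations $T$ and $T+1$, that end with the last $n$ symbols of $\eta$. Thus both $\omega^T\psi(\eta)$ and $\omega^{T+1}\psi(\eta)$ lie within $C\theta^n$ of $\xi$. It follows that $\omega=1$ and that $\psi$ is constant.

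For $\omega\ne1$, the operator $B(\omega)=(I-P(\omega))(I-\Pi+(1-\omega)^{-1}\Pi)$ is therefore invertible. Finally,
$$B(1)\psi=(I-P(1))\psi+\psi(\eta_*)\bar\tau,\qquad \bar\tau:=\sum_{n\ge0}\bar p_{0,n}\ge1,$$
so $B(1)$ is Fredholm of index zero. If $B(1)\psi=0$, iteration gives $n|\psi(\eta_*)|\le2\|\psi\|_\infty$ for all $n$. Hence $\psi(\eta_*)=0$. Then $\psi$ is constant, and so it vanishes. ∎

Let $Z$ be the matrix with $Z_{j,j+1}=I$ and all other entries zero. Since $\bar p_{j,n-1}-\bar p_{j,n}=P_{j,j+n}1$, we have $I-P=B(I-\Pi Z)$. The renewal matrix $U=\sum_{n\ge0}P^n$ is therefore
$$U_{j,k}=(B^{-1})_{j,k}+\sum_{j<i\le k}\Pi(B^{-1})_{i,k}.$$
As $k-j\to\infty$, the function $U_{j,k}\psi$ converges uniformly to the constant
$$\nu_k(\psi):=\sum_{i\le k}\big((B^{-1})_{i,k}\psi\big)(\eta_*).\tag{12}$$

The number $U_{j,k}1(\eta)$ is the probability of being in the base at time $k$. So $\nu_k$ is positive and $\nu_k(1)\le1$. From $U=I+UP$ and $B^{-1}B=I$ we get
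$$\nu_k=\sum_{i<k}\nu_iP_{i,k},\qquad \sum_{i\le k}\nu_i(B_{i,k}\psi)=\psi(\eta_*).\tag{13}$$

**Proposition 7.** *Every $g\in\mathcal G$ has an SRB state. For $\phi\in C^1(M)$ it is given by*
$$\mu_k(\phi)=\sum_{i\le k}\nu_i(\Phi_{i,k}).\tag{14}$$
*For fixed $R$ and $\phi$, the convergence in (1) is uniform in $k$ and $g$.*

*Proof.* Decomposing according to the last visit to the base gives
$$\int\phi\circ g_j^{k-j}\,d\Gamma_j(\eta)=\sum_{j\le i\le k}U_{j,i}\Phi_{i,k}(\eta).$$
This converges uniformly to the right side of (14).

*Other crossing pairs.* Let $\Gamma$ be any crossing pair with constant $K$, and let $\eta$ end in the same rectangle. Condition both $\Gamma$ and $\Gamma_j(\eta)$ on a word of $n$ symbols. By (9) and (10), the later itineraries can be coupled symbol by symbol, with total probability of failure at most $C_K\theta^n$.

Points with the same itinerary lie on one stable fibre, so by Lemma 3 they approach each other uniformly. By (9), the duration of the first $n$ symbols is tight. Letting $k-j\to\infty$ and then $n\to\infty$, we obtain the same limit for $\Gamma$.

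*Lebesgue measure.* Extend the two unstable sides of a base rectangle to graphs $\gamma_0<\gamma_1$. By Lemma 3, they have Lipschitz derivatives near the rectangle, and $\gamma_1-\gamma_0\ge c$. The graphs $(1-t)\gamma_0+t\gamma_1$ disintegrate any log-Lipschitz density on the rectangle into crossing pairs with a uniform constant.

The points that do not visit the base within $n$ steps lie in an $o(1)$-neighborhood of a Lipschitz graph of bounded length, again by Lemma 3. Their area tends to zero uniformly as $n\to\infty$.

For $i<n$, restrict $m$ to the points whose first visit occurs after $i$ steps, and push it forward $i$ steps. The resulting density is a Lipschitz function times the indicator of a set bounded by Lipschitz arcs, with bounds depending only on $n$. It can therefore be approximated in $L^1$, with uniform constants, by densities that are log-Lipschitz on each base rectangle. This proves (1), with the stated uniformity. ∎

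## 3. Statistical stability

The next result allows the two sequences to be quite different near $0$. For instance, one may be uniformly hyperbolic while the other has a neutral point.

**Theorem 8.** *Let $g,\tilde g\in\mathcal G$ have scales at most $R'$, and suppose that $g_k=\tilde g_k$ on $\{r\ge R'\}$ for all $k$. Then*
$$\sup_k|\mu_k(\phi)-\tilde\mu_k(\phi)|\le C\|\phi\|_{C^1}(R')^{2(\beta_1-1)}.$$

*Proof.* We may assume that $R'$ is small.

We first check that the two sequences have the same rectangles $Y_k$. The stable sides have forward orbits that avoid a fixed neighborhood of $0$, and the unstable sides have backward orbits that do so. Hence $\pi^uh_k=\pi^u\tilde h_k$ on the stable sides, and $\pi^sh_k=\pi^s\tilde h_k$ on the unstable sides. Thus the corners coincide, then the sides, and then the rectangles.

Put $N=\lfloor c(R')^{-2}\rfloor$. By (2), an excursion with $\tau\le N$ does not meet $\{r\le R'\}$. Call such symbols *shallow*. Let $\ell(\eta)$ be the number of consecutive shallow symbols at the end of $\eta$.

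The pairs $\Gamma_k(\eta)$ and $\tilde\Gamma_k(\eta)$ are images of two crossing pairs under these $\ell(\eta)$ symbols, along which $g=\tilde g$. By (9) and (10),
$$|\Theta_{k,a,l}-\tilde\Theta_{k,a,l}|(\eta)\le Cw(a)\|\phi\|_{C^1}\big(\theta^{\ell(\eta)}+\mathbf 1_{\tau(a)>N}\big).\tag{15}$$

We claim that
$$\nu_k(\theta^\ell)\le CN^{-\beta_1}.\tag{16}$$
By (13),
$$\nu_k(\ell=n)\le\sum_{i\le k}\ \sum_{j<i-N}\nu_j\big(P_{j,i}(P^n)_{i,k}1\big)\le CN^{-\beta_1}\sum_{i\le k}\|(P^n)_{i,k}1\|_\infty .$$
If $n\ge1$ symbols have total duration $T$, one of them lasts at least $T/n$. This has probability at most $Cn(T/n)^{-\beta_1}$. The last sum is thus at most $C(1+n)^{1+\beta_1}$. Multiplying by $\theta^n$ and summing over $n$ gives (16).

Each symbol $a$ occurs in at most $\tau(a)+1$ of the entries $B_{i,k}$ with $k$ fixed. So (15) and (16) give
$$\sum_{i\le k}\big|\nu_i\big((B-\tilde B)_{i,k}\psi\big)\big|\le CN^{1-\beta_1}\|\psi\|_\infty,\qquad \sum_{i\le k}\big|\nu_i(\Phi_{i,k}-\tilde\Phi_{i,k})\big|\le CN^{1-\beta_1}\|\phi\|_{C^1}.$$
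By (12) and (13), $\nu-\tilde\nu=\nu(\tilde B-B)\tilde B^{-1}$ as row vectors. Hence $\|\nu_k-\tilde\nu_k\|_{\mathcal H^*}\le CN^{1-\beta_1}$. The theorem now follows from (14). ∎

## 4. Linear response

Let $g^\epsilon=(g_k^\epsilon)_{k\in\mathbb Z}$, $|\epsilon|<1$, satisfy $g_k^0=f$. We assume that $(\epsilon,z)\mapsto g_k^\epsilon(z)$ is $C^\infty$, with derivatives of each order bounded uniformly in $k$. Put $X_k=\partial_\epsilon g_k^\epsilon|_{\epsilon=0}$. We consider three types of families.

**(D)** There is a linear functional $\Lambda$ with $\Lambda(X_k(0))\ge1$ for all $k$. We set $s=0$ and $\mathcal I=[-\epsilon_0,\epsilon_0]$.

**(H)** We have $g_k^\epsilon(0)=0$ and $Q(v,DX_k(0)v)\ge c|v|^2$ for all $k$, where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. We set $s=1$ and $\mathcal I=[0,\epsilon_0]$.

**(N)** We have $g_k^\epsilon-f=O(r^3)$. We set $\mathcal I=[-\epsilon_0,\epsilon_0]$.

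In the first two cases, put
$$\zeta_s=\frac{2(\beta-1)}{3-s}.$$
Write $\mu$ for the SRB measure of $f$. Our main result is as follows.

**Theorem 9.** *Assume (A1)–(A3), and let $\phi\in C^\infty(M)$.*

1. *In cases (D) and (H), let $\zeta<\zeta_s$. There is $\epsilon_0>0$ such that $g^\epsilon$ has an SRB state for every $\epsilon\in\mathcal I$ and is uniformly hyperbolic when $\epsilon\neq0$. The functions $\epsilon\mapsto\mu_k^\epsilon(\phi)$ are bounded in $C^\zeta(\mathcal I)$, uniformly in $k$.*
2. *In case (N), there is $\epsilon_0>0$ such that the SRB states exist and these functions are bounded in every $C^q(\mathcal I)$, uniformly in $k$.*
3. *In case (D) with $\beta>5/2$, in case (H) with $\beta>2$, and in case (N),*
$$\frac{d}{d\epsilon}\mu_k^\epsilon(\phi)\Big|_{\epsilon=0}=\sum_{n=0}^\infty\int D(\phi\circ f^n)(f(z))\,X_{k-n-1}(z)\,d\mu(z),\tag{17}$$
*and the series converges absolutely.*

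We first show that these families fit the framework of Section 2.

**Lemma 10.** *In cases (D) and (H), there is $L$ such that $g^\epsilon\in\mathcal G(R;L,0)$ with $R=|\epsilon|^{1/(3-s)}$, for all small $\epsilon\in\mathcal I$.*

*Proof.* Condition (G1) is immediate. In case (H), (A2) gives
$$Q(Dg_k^\epsilon v)-Q(v)\ge(cr^2+c\epsilon-C\epsilon r-C\epsilon^2)|v|^2\ge c'\rho|v|^2,$$
and (G2) follows.

In case (D), the same difference is at least $(cr^2-CR^3)|v|^2$. Fix $L_0\ge\max(1,\sup\rho)$ and consider a segment with $L_0\le S\le3L_0$. Lengths of vectors change by bounded factors along it, and the terms $CR^3$ add up to $O(R)$. It therefore suffices to show that $\sum r(z_i)^2\ge c$.

For small $\varkappa$, each step in $\{r\le\varkappa R\}$ changes $\Lambda(z)$ by at least $R^3/2$, with the sign of $\epsilon$. A stay in this set thus takes clock time $O(\varkappa)<1$. So the segment contains a point with $r\ge c\bar r$. A step near $0$ moves a point by $O(\bar r^{\,3})$. Hence this inequality persists, with a smaller constant, for clock time at least $c$ within the segment. This gives $\sum r(z_i)^2\ge c$. Longer segments are concatenations of such segments. ∎

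Call a smooth family $g^t\in\mathcal G(R;L,\delta)$, with $t$ in a fixed cube of $\mathbb R^d$, *regular* if
$$|D^i\partial_t^{\mathbf q}g_k^t|\le C_{i,\mathbf q}\,\bar r^{\,3-i}\qquad\text{whenever } \mathbf q\neq0\text{ or } i\ge2 .$$
The next lemma is proved in Subsection 4.2.

**Lemma 11.** *For a regular family and $\phi\in C^\infty$, every $t$-derivative of $\Theta_{k,a,l}(\eta)$ is bounded uniformly in $k,a,l,\eta$ and $R$.*

**Proposition 12.** *For a regular family and $\phi\in C^\infty$, every $t$-derivative of $\mu_k^t(\phi)$ is bounded uniformly in $k$ and $R$. If $d=1$, $R=0$ and $g_k^0\equiv f$, then (17) holds with $X_k=\partial_tg_k^t|_{t=0}$, and the series converges absolutely.*

*Proof.* Apply (5), with $q/N\le\kappa$, to $\Theta_{k,a,l}(\eta)$ and to $\Theta_{k,a,l}(\eta)-\Theta_{k,a,l}(\eta')$. By Lemma 11, (9) and (10), all $t$-derivatives satisfy the bounds (11), with constants depending on the order. Thus $B$ and $\Phi$ are smooth functions of $t$ in the summable norms of Subsection 2.4. The same is then true of $B^{-1}$. The first assertion follows from (12) and (14).

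For the second, use a parameter $t_1$ at the times $k-n,\dots,k-1$ and a parameter $t_2$ at all other times. Let $F(t_1,t_2)$ be the resulting value of $\mu_k(\phi)$. Its derivatives are bounded independently of $n$.

By (1), the state at time $k-n$ is $\mu$ when $t_2=0$. So $\partial_1F(0,0)$ is the sum of the first $n$ terms of (17). By the uniformity in Proposition 7, $F(0,t_2)-F(0,0)\to0$ uniformly as $n\to\infty$. By (5), $\partial_2F(0,0)\to0$, which proves (17).

Finally, replace $t$ by $\pm t$ at each time, with signs chosen so that every term of the series is nonnegative. The new family is regular with the same constants. This gives absolute convergence. ∎

*Proof of Theorem 9.* Case (N) is Proposition 12 with $R=0$. In the other cases we may assume that $\zeta>0$ is not an integer. Choose $\beta_1$ with $2(\beta_1-1)>(3-s)\zeta$, and apply the preceding sections with $2L$ in place of $L$.

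*Step 1: dyadic decomposition.* Let $(\chi_i)_{i\ge1}$ be a partition of unity on $M\setminus\{0\}$, with $\chi_i$ supported in $\{r\asymp2^{-i}\}$ and $|D^l\chi_i|\le C_l2^{il}$. For $\epsilon\ne0$, choose $i_\epsilon$ with $2^{-i_\epsilon}\asymp R$. Replace $\chi_{i_\epsilon}$ by $1-\sum_{i<i_\epsilon}\chi_i$ and discard the later terms. Define
$$g_k^{\epsilon,t}=g_k^\epsilon+\sum_i\chi_i\cdot\big(g_k^{\epsilon+2^{-(3-s)i}t_i}-g_k^\epsilon\big),\qquad |t_i|\le t_* .$$
For $\epsilon=0$ we use the same formula, with $R=0$ and finitely many nonzero $t_i$.

On the support of $\chi_i$ we have $\bar r\asymp2^{-i}$, and $|D^l\partial_\epsilon^jg_k^\epsilon|\le C\bar r^{\,s-l}$ for $j\ge1$. By Lemma 10 and Remark 1, for small $t_*$ these sequences belong to $\mathcal G(R;2L,\delta/2)$. If at most $q$ of the variables are allowed to be nonzero, the family is regular. Its constants do not depend on $\epsilon$ or on which variables are chosen.

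Let $F_\epsilon(t)$ be the corresponding value of $\mu_k(\phi)$. Fix indices $i_1,\dots,i_q$ with maximum $i$, and set all other variables to zero. By Theorem 8, the function $F_\epsilon-F_\epsilon|_{t_i=0}$ is $O(2^{-2(\beta_1-1)i})$. By Proposition 12, it is bounded in every $C^N$. Inequality (5) with large $N$ gives
$$|\partial_{t_{i_1}}\cdots\partial_{t_{i_q}}F_\epsilon(0)|\le C_q2^{-(3-s)\zeta i}.\tag{18}$$

*Step 2: derivatives for $\epsilon\neq0$.* Taking $t_i=2^{(3-s)i}u$ for all $i$ gives $g^{\epsilon,t}=g^{\epsilon+u}$. By the chain rule,
$$\partial_\epsilon^q\mu_k^\epsilon(\phi)=\sum_{i_1,\dots,i_q\le i_\epsilon}2^{(3-s)(i_1+\dots+i_q)}\,\partial_{t_{i_1}}\cdots\partial_{t_{i_q}}F_\epsilon(0).\tag{19}$$
Summing first over the indices below the maximum, we obtain from (18)
$$|\partial_\epsilon^q\mu_k^\epsilon(\phi)|\le C_q\sum_{i\le i_\epsilon}2^{(3-s)(q-\zeta)i}\le C_q\big(1+|\epsilon|^{\zeta-q}\big).\tag{20}$$

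*Step 3: the limit $\epsilon\to0$.* Fix finitely many variables $t_i$. Let $\chi$ be a cut-off equal to $1$ near $0$, and put $R'=R^{1/2}$. Consider
$$\tilde g=g^{0,t}+\big(1-\chi(z/R')\big)\big(g^{\epsilon,t}-g^{0,t}\big).$$
We have $|D^l(\tilde g_k-g_k^{0,t})|\le C_l(R/R')^{3-s}r^{3-l}$. Thus $\tilde g\in\mathcal G(0;2L,\delta)$ for small $\epsilon$. By Proposition 12, its SRB state converges to that of $g^{0,t}$.

On the other hand, $\tilde g=g^{\epsilon,t}$ outside a ball of radius $O(R')$. By Theorem 8, $F_\epsilon\to F_0$ uniformly. By (5), all derivatives converge as well.

For $q<\zeta$, the bound (18) allows dominated convergence in (19). Hence $\mu_k^\epsilon(\phi)$ is continuous at $0$, and its derivatives of order $q<\zeta$ extend continuously to $0$. In case (D), the limits from the two sides agree. Integrating (20) for $q=\lceil\zeta\rceil$ gives the Hölder bound. This proves part 1.

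*Step 4: the formula.* Suppose that $\zeta>1$. By Step 3, the derivative at $0$ is $\sum_i2^{(3-s)i}\partial_{t_i}F_0(0)$. By Proposition 12, the $i$-th term is the series (17) for the fields $\chi_iX_j$.

Estimate (18) is unaffected if $t_i$ is replaced by $\pm t_i$ with time-dependent signs. So the absolute values of the terms of that series sum to at most $C2^{(3-s)(1-\zeta)i}$. The double series therefore converges absolutely, and we may sum over $i$ first.

By (2) and (14), a small ball around $0$ is charged only by long excursions, so $\mu(\{0\})=0$. Since $\sum_i\chi_i=1$ off $0$, we obtain (17). ∎

All the constants depend only on $f$, $\phi$, $\zeta$ and the bounds assumed for the family. This yields the random version.

**Corollary 13.** *Let $\sigma$ be an invertible measure-preserving map of a probability space $(\Omega,\mathbb P)$. Let $\omega\mapsto g_\omega^\epsilon$ be measurable, and suppose that the sequences $(g^\epsilon_{\sigma^k\omega})_k$ satisfy (D), (H) or (N) with uniform constants. Then the SRB states $\mu_\omega^\epsilon$ are measurable and equivariant, and Theorem 9 holds for every $\omega$ with uniform bounds. The annealed average $\int\mu_\omega^\epsilon(\phi)\,d\mathbb P$ has the same regularity. In the cases of part 3, its derivative at $0$ is the integral of (17).*

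*Proof.* Measurability and equivariance follow from (1). The uniform bounds permit differentiation under the integral. ∎

### 4.1 Proof of Lemma 2

*Euclidean estimates.* If $S<L$, all the quantities involved are comparable to one. Otherwise, cut the segment into blocks of clock time between $L$ and $3L$. On each block the derivative and its inverse are bounded, and (G2) applies.

Suppose that $Q(v)\ge0$. At the end of every block the iterate $v'$ satisfies $Q(v')\ge c|v'|^2$, and each block multiplies $Q$ by at least $1+c$. This gives exponential growth. Symmetrically, a vector $w$ with $Q(Gw)\le0$ is contracted exponentially and satisfies $Q(w)\le-c|w|^2$.

Such a $w$ always exists and is uniformly transverse to $v$. Hence $|Gv|\asymp\|G\||v|$. The action on directions has derivative
$$|\det G|\,|v|^2/|Gv|^2\asymp\big(\|G\|\,\|G^{-1}\|\big)^{-1}\le Ce^{-cS}.$$
An unstable vector with $Q<0$ is the image of a vector with $Q\ge0$ over clock time less than $L$, so these estimates apply to it too.

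*Passage near $0$.* Fix a small $\varkappa>0$. Choose $r_0$ and $\delta$ small and $K$ large, so that on $\{KR\le r\le r_0\}$
$$|D^i(g_k-\mathrm{id}-V)|\le\varkappa^2r^{3-i},\qquad i=0,1 .$$
Consider the sectors $\mathcal K^u=\{|y|\le\varkappa|x|\}$ and $\mathcal K^s=\{|x|\le\varkappa|y|\}$ in this region.

Between the sectors and near their boundaries, $\log|y/x|$ decreases by at least $cr^2$ per step. So orbits in this region cannot leave $\mathcal K^u$ or enter $\mathcal K^s$. They spend bounded clock time between the two sectors.

In $\mathcal K^s$, the radius is multiplied at each step by $1-(b_2+O(\varkappa))r^2$. Also $Dg_k=I+r^2(DV(0,1)+O(\varkappa))$, and $DV(0,1)$ has eigenvalues $a_2$ and $-3b_2$. A cone around the expanding eigenvector is invariant. Along a segment in $\mathcal K^s$ we therefore have
$$\|G\|\ge c\exp\Big((a_2-O(\varkappa))\sum r^2\Big).$$
In $\mathcal K^u$, the radius is multiplied by $1+(a_0+O(\varkappa))r^2$, and $DV(1,0)$ has eigenvalues $3a_0$ and $-b_0$. Along a segment in $\mathcal K^u$ we get
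$$\|G\|\ge c\exp\Big((3a_0-O(\varkappa))\sum r^2\Big).$$

Now split a segment in $\{r\le r_0\}$ into three phases, any of which may be empty. The first is its initial stay in $\mathcal K^s$. The last begins at its first entry into $\mathcal K^u$.

In the middle phase, $\bar r$ stays comparable to a single value $r_*$. Indeed, a run in $\{r\ge KR\}$ that directly follows the first phase lies between the sectors, so it has bounded clock time. A run that starts from $\{r<KR\}$ may first move inward in $\mathcal K^s$, and then spends bounded clock time between the sectors. On such a run $\bar r\asymp R$.

*Weighted estimates.* In the first phase $\bar r$ decreases, and in the middle phase it changes by a bounded factor. There the Euclidean expansion implies the weighted expansion. In the last phase, unstable vectors grow at rate at least $3a_0-O(\varkappa)$, whereas $\bar r$ grows at rate at most $a_0+O(\varkappa)$. So the weighted estimate holds on segments in $\{r\le r_0\}$.

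Split a general segment at the first time it lies outside this ball. The second part starts with $\bar r\ge r_0$, so the Euclidean estimate suffices for it. The estimate for stable vectors follows by applying the same argument to the inverse maps.

*Proof of part 2.* Let $S'$ be the clock time of the middle phase. Multiplying the expansions in the three phases gives
$$\|G\|\ge c\,r_*^{-a_2/b_2-3+O(\varkappa)}e^{cS'}=c\,r_*^{-2(1+\beta)+O(\varkappa)}e^{cS'}.$$
In the first and last phases, $r^{-2}$ changes monotonically by at least $c$ per step. Hence $k-j\le Cr_*^{-2}(1+S')$. For small $\varkappa$, the claim follows. ∎

### 4.2 Proof of Lemma 11

Fix a parameter $t^0$ and an orbit $(z_j)$ of $g^{t^0}$ that is in the base at time $k$. By Lemma 2, there is an invariant splitting along it, with angles bounded below. Vectors in the two bundles decay like $e^{-cS}$ for $|\cdot|_*$, forward and backward respectively.

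Write nearby orbits of $g^t$ as $z_j+\bar r_jw_j$, where $\bar r_j=\bar r(z_j)$. The orbit equation becomes
$$w_{j+1}=A_jw_j+\rho_jN_j(w_j,t),\qquad A_j=\frac{\bar r_j}{\bar r_{j+1}}Dg_j^{t^0}(z_j).$$
By regularity, all derivatives of $N_j$ are uniformly bounded on a ball of fixed size. Moreover, $N_j$ and $D_wN_j$ vanish at $(0,t^0)$.

Consider the linear equation $w_{j+1}=A_jw_j+\rho_j\xi_j$. Sum its stable components over the past and its unstable components over the future. By (3), this gives a bounded solution operator on $\ell^\infty(\mathbb Z)$. The same holds on $\{j\le k\}$ if the abscissa of $w_k$ is prescribed, because the unstable direction is uniformly transverse to the vertical.

The contraction principle now gives smooth solutions, with uniform bounds on all derivatives, on a parameter box of uniform size. These solutions stay at bounded distance from the reference orbit. By the description of $h_k$ in Lemma 3, they can be identified as follows.

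- The two-sided solution is the orbit of $H_k^t(\hat z)$ for a fixed $\hat z$. So the endpoints of $\Gamma_k(\eta)$ and of its subarcs $\Gamma_k(\eta)[a]$ are uniformly smooth in $t$.
- The one-sided solution is the backward orbit of the point with abscissa $x$ on the curve of $\Gamma_k(\eta)$. So all $(t,x)$-derivatives of its $j$-th point are $O(\bar r_j)$.

The angle $\varphi_j$ between the tangent and the reference unstable direction satisfies
$$\varphi_{j+1}=\lambda_j\varphi_j+\rho_jN_j'(\varphi_j,w_j,t).$$
Here products of the $\lambda_j$ are $O(e^{-cS})$ by Lemma 2. The functions $N_j'$ have bounded derivatives and are $O(\varphi^2+|w|+|t-t^0|)$. The same argument shows that $\varphi_j$ is uniformly smooth in $(t,x)$.

Consequently, $\rho_j^{-1}\partial_x\log J_j$ is bounded in every $C^N$ on the box. By (6), (7) and Lemma 2, it is also $O(e^{-cS_{j,k}})$ there. By (5), each of its derivatives is $O(e^{-cS_{j,k}/2})$. By (3), the series $\sum_{j<k}\partial_x\log J_j$ may be differentiated any number of times, with uniform bounds. So the density of $\Gamma_k(\eta)$ is uniformly smooth in $(t,x)$.

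It follows that $p_k(a|\eta)$ is uniformly smooth in $t$. Finally, $\Theta_{k,a,l}(\eta)$ is $p_k(a|\eta)$ times the integral over $\Gamma_{k+\tau(a)}(\eta a)$ of $\phi$, evaluated at a point of the backward orbit. It is therefore uniformly smooth as well. ∎

## 5. Optimality of the thresholds

We use slow-downs in the manner of [Ka, CDP]. Let $A$ be the cat map, written in its eigencoordinates, and let $Q(v)=v_1^2-v_2^2$. Near $0$, $A$ is the time-one map of a vector field $\psi_0\cdot(x,-y)$ with $\psi_0>0$ constant. Given $\beta>1$, put $\lambda=1/(2\beta-1)$ and $u=x^2+\lambda y^2$.

Modify the field in a small disc in two stages. First replace it by $\psi_0\cdot(x,-\lambda(z)y)$, where $\lambda(z)$ passes from $1$ to $\lambda$ with $r|\nabla\lambda(z)|$ small. Then, inside the region where $\lambda(z)=\lambda$, replace $\psi_0$ by a smooth nondecreasing function $\psi(u)$ that equals $u$ near $0$.

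Along the linearized flow, $\dot Q\ge c|v|^2$ in the first region. In the second,
$$\tfrac12\dot Q=\psi\,(v_1^2+\lambda v_2^2)+2\psi'\,(xv_1+\lambda yv_2)^2 .$$
Let $f$ be the time-one map near $0$, extended by $A$ elsewhere. It satisfies (A1)–(A3), with $V=u\cdot(x,-\lambda y)$ and the given $\beta$.

**Theorem 14.** *Let $s=0$ and $1<\beta<5/2$, or let $s=1$ and $1<\beta<2$. There are a map $f$ satisfying (A1)–(A3) with this $\beta$, an autonomous family of type (D) or (H) respectively, and $\phi\in C^\infty(M)$ such that*
$$\max_{\epsilon'\in\mathcal I,\ |\epsilon'|=\epsilon}|\mu^{\epsilon'}(\phi)-\mu(\phi)|\ge c\,\epsilon^{\zeta_s}$$
*for all small $\epsilon>0$. In particular, linear response fails.*

*Proof.* Let $W=(0,1)$ if $s=0$, and $W=(x,-\lambda y)$ if $s=1$. Let $0\le\chi\le1$ be a cut-off with small support, even in each variable and equal to $1$ near $0$. Define $g^\epsilon$ by adding $\epsilon\chi W$ to the vector field. This family has the required type.

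Put $R=|\epsilon|^{1/(3-s)}$, so that $|\epsilon|^{\zeta_s}=R^{2(\beta-1)}$. Fix $0<\gamma<1/\beta$ and let $R_1=R^{1-\gamma}$. Choose $\zeta<\zeta_s$ and $\beta_1<\beta$ so close to their limits that
$$\zeta+\gamma(1-\zeta)>\zeta_s,\qquad (1-\gamma)\beta_1>\beta-1,\qquad 2(\beta_1-1)>(3-s)\zeta .$$
All sequences used below are small perturbations of $g^\epsilon$ or $f$ in the sense of Remark 1, so they lie in a single class $\mathcal G$. Let $\phi\ge0$ vanish near $0$ and be positive on the base. Then $\mu(\phi)>0$.

*Step 1: localization.* Define $\hat g$ by adding $\epsilon\chi(z/R_1)W$ instead. Interpolate linearly between the two vector fields, and repeat the proof of (20) with $q=1$. Only scales $2^{-i}\ge cR_1$ occur, so
$$|\mu^\epsilon(\phi)-\hat\mu(\phi)|\le C|\epsilon|R_1^{-(3-s)(1-\zeta)}=o(|\epsilon|^{\zeta_s}).$$

*Step 2: reduction to return times.* For an autonomous map, write $P=P(1)$ and $F=\sum_n\Phi_{0,n}$. By (13) and (14), $\nu P=\nu$, $\nu(\bar\tau)=1$ and $\mu(\phi)=\nu(F)$. Hence $\Psi=B(1)^{-1}F$ solves $(I-P)\Psi=F-\mu(\phi)\bar\tau$. Marking the objects for $\hat g$ by hats, we obtain
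$$\hat\mu(\phi)-\mu(\phi)=\hat\nu\Big[(\hat F-F)+(\hat P-P)\Psi-\mu(\phi)(\hat{\bar\tau}-\bar\tau)\Big].$$

The maps $\hat g$ and $f$ agree outside a ball of radius $O(R_1)$, so the proof of Theorem 8 applies with $N\asymp R_1^{-2}$. Each excursion has only boundedly many points in the support of $\phi$. By (15) and (16), the first two terms contribute $O(R_1^{2\beta_1})=o(|\epsilon|^{\zeta_s})$.

Let $\tau_f$ and $\tau_{\hat g}$ be the return times to the base, and let $\Gamma(\eta)$ denote the pairs for $f$. Applying (9) and (10) to $\hat g$ gives
$$\hat{\bar\tau}(\eta)-\bar\tau(\eta)=\int(\tau_{\hat g}-\tau_f)\,d\Gamma(\eta)+O(\theta^{\ell(\eta)}).\tag{21}$$

*Step 3: the entrance coordinate.* Fix $r_1$ so small that the unperturbed field equals $V$ on the square $\{|x|,|y|\le r_1\}$, and that this square avoids the base.

For small $\epsilon$, the integrand in (21) vanishes except near a point of $\Gamma(\eta)$ that never returns to the base. Such a point, if it exists, converges to $0$ along the upper or the lower half of the $y$-axis. Near it, use as a coordinate the abscissa $\xi$ at which the flow line crosses $y=\pm r_1$. In this coordinate the density of $\Gamma(\eta)$ is Lipschitz and comparable to one.

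Let $\varrho^\pm(\eta)$ be the value of this density at $\xi=0$, or zero if there is no such point on the half-axis in question. By the proof of Lemma 4, $\varrho^\pm$ is bounded and uniformly continuous. The positive functionals $\nu,\hat\nu$ extend to such functions. By primitivity and (9), $c_\pm:=\nu(\varrho^\pm)>0$. By the proof of Theorem 8, $\hat\nu(\varrho^\pm)\to c_\pm$.

Let $T_\epsilon^\pm(\xi)$ be the time the flow for $\hat g$ takes to go from $(\xi,\pm r_1)$ to $\{|x|=r_1\}$. Put
$$D_\epsilon^\pm=\int(T_\epsilon^\pm-T_0^\pm)\,d\xi .$$
The unperturbed flow preserves $|x|^\lambda|y|$, and $(1+\lambda)/\lambda=2\beta$. So the perturbation affects only points with $|\xi|\le CR_1^{2\beta}$. For these points, $\tau_{\hat g}-\tau_f=T^\pm_\epsilon-T^\pm_0+O(1)$. Also $\int(T^\pm_\epsilon+T^\pm_0)\,d\xi\le C$ over this range, by (9).

The integral in (21) is therefore $\varrho^+D_\epsilon^++\varrho^-D_\epsilon^-+O(R_1^{2\beta})$. Together with (16) and Steps 1 and 2, this gives
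$$\mu^\epsilon(\phi)-\mu(\phi)=-\mu(\phi)\big[(c_++o(1))D_\epsilon^++(c_-+o(1))D_\epsilon^-\big]+o(|\epsilon|^{\zeta_s}).\tag{22}$$

*Step 4: the sign of $D_\epsilon^+$.* Let $\epsilon>0$. The unperturbed exit time from $(x,y)$ is
$$T(x,y)=\int_0^{\log(r_1/|x|)}\frac{dt}{x^2e^{2t}+\lambda y^2e^{-2\lambda t}}.$$
If $s=1$, then $W\cdot\nabla T=-1/u$. If $s=0$, then $W\cdot\nabla T=\partial_yT$. In both cases $W\cdot\nabla T\le0$ in the upper half-plane, which is forward invariant. Moreover, $W\cdot\nabla T\le-cr^{s-3}$ where $|x|\asymp y$ and $r$ is small. Along a perturbed orbit,
$$T_0^+-T_\epsilon^+=-\epsilon\int\chi(z/R_1)\,W\cdot\nabla T\,dt\ \ge0 .$$

Fix a large $K$ and let $(KR)^{2\beta}\le|\xi|\le2(KR)^{2\beta}$. We claim that the perturbed orbit crosses $|x|=y$ at radius $\asymp KR$. For $s=1$ this is clear, since the flow lines are unchanged. For $s=0$, the quantity $\log(|x|^\lambda y)$ is nondecreasing, with derivative at most $\epsilon/y$. Before the crossing we thus have $y\ge cKR$ and $\dot y\le-cy^3$, so its total change is $O(K^{-3})$. This proves the claim.

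The orbit then stays near this diagonal for a time of order $R^{-2}$. Hence $T_0^+-T_\epsilon^+\ge cR^{-2}$ for these $\xi$, and
$$D_\epsilon^+\le-cR^{2\beta-2}=-c\,\epsilon^{\zeta_s}.\tag{23}$$

*Step 5: conclusion.* If $s=1$, then $D_\epsilon^-=D_\epsilon^+$ by symmetry, and (22) and (23) finish the proof.

If $s=0$, reflection in the $x$-axis gives $D_\epsilon^-=D_{-\epsilon}^+$. Equation (22), written for $\epsilon$ and for $-\epsilon$, is then a linear system for $(D_\epsilon^+,D_{-\epsilon}^+)$. Its matrix tends to
$$-\mu(\phi)\begin{pmatrix}c_+&c_-\\c_-&c_+\end{pmatrix}.$$
If $c_+\ne c_-$, this matrix is invertible, and the theorem follows from (23).

Suppose that $c_+=c_-$. Add to the vector field the term $t\varsigma^2\chi_0(z/\varsigma)\,(x,0)$, where $\chi_0\ge0$ is a bump function supported near $(0,1)$ and $t>0$ is small and fixed. The new map satisfies (A1)–(A3) with the same $V$. By Remark 1, the sequences used above remain in $\mathcal G$. Steps 1–4 therefore apply to the new map, with $r_1<\varsigma/2$.

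The modification multiplies the transverse derivative along the upper half-axis by a factor $e^{ct}$ that does not depend on $\varsigma$. It leaves the lower half-axis unchanged. As $\varsigma\to0$, the modification tends to zero in $C^1$. So the pairs and the functional $\nu$ converge to the old ones, by Lemma 5 and the proof of Theorem 8. For the old map, the ratio $c_+/c_-$ is independent of $r_1$ by symmetry. The new ratio thus tends to $e^{-ct}\neq1$, and a small $\varsigma$ gives the required example. ∎
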